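\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calX}{\mathcal X}
\newcommand{\calF}{\mathcal F}
\newcommand{\calP}{\mathcal P}
\newcommand{\calL}{\mathcal L}
\newcommand{\calC}{\mathcal C}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Pz}{\mathrm P_0}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}

\title{Coverage of trained sparse variational approximations\\ in Gaussian process regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

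\begin{document}
\maketitle

\begin{abstract}
The sparse variational method of \citet{titsias} is used with hyperparameters and inducing points that maximise the evidence lower bound, whereas the known guarantees for its credible sets concern a fixed prior. These guarantees suggest that too few inducing variables merely make the method conservative. We show that training reverses this conclusion. For Mat\'ern priors with learned amplitude, length scale, smoothness, noise level and inducing points, credible balls enlarged by a constant are honest over $\beta$-smooth polished tail functions if and only if the number $m$ of inducing points is at least of the order $n^{d/(d+2\beta)}$. Below this order their worst-case coverage tends to zero, although the exact empirical Bayes posterior covers. An explicit factor, computed from the trace term of the bound, restores honest coverage however sparse the approximation is. Finally, doubling $m$ until the trace term is at most $m$ finds the right order of $m$ without knowledge of $\beta$, and yields honest credible balls of minimax size.
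\end{abstract}

\section{Introduction}

Let $(x_1,y_1),\ldots,(x_n,y_n)$ be independent observations from the model
\begin{equation}\label{eq:model}
y_i=f_0(x_i)+\varepsilon_i,\qquad i=1,\ldots,n,
\end{equation}
where the $x_i$ have law $G$ on $\calX\subseteq\bbR^d$ and the errors $\varepsilon_i\sim\mathcal N(0,\sigma_0^2)$ are independent of the $x_i$. A Gaussian process (GP) prior on the regression function delivers an estimate of $f_0$ together with error bars, at a cost of order $n^3$. The variational method of \citet{titsias} lowers the cost to $nm^2$ by means of $m$ inducing variables. It also provides an objective, the evidence lower bound (ELBO), which is maximised over the hyperparameters of the prior and over the inducing variables. We call this step \emph{training}. It is a standard part of the method.

\citet{burt} bound the Kullback--Leibler divergence between the variational and the exact posterior. \citet{nsz22} prove that $m\asymp n^{d/(d+2\beta)}$ spectral inducing variables give the minimax contraction rate if the prior is tuned to the smoothness $\beta$ of $f_0$. They end with two problems. One is to find how many inducing \emph{points} are needed. The other is to confirm what their simulations indicate: variational credible sets should cover $f_0$ whenever the exact ones do, even if $m$ is too small. \citet{nsz23} confirm this for $L^2$-balls and population spectral features. \citet{travis} obtain pointwise coverage for a Brownian motion prior, and \citet{vakili} give confidence intervals for functions in the reproducing kernel Hilbert space (RKHS). In all these results the prior is fixed in advance. \citet{ns25} let the ELBO choose a hyperparameter from a finite grid. They obtain adaptive rates for spectral features and $\beta>d$, but no coverage statement.

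For the trained method there is empirical cause for concern. Variational bounds bias the estimation of hyperparameters \citep{turner,bauer}, and trained sparse GPs have been seen to understate the uncertainty about the regression function \citep{jankowiak,wenger}. We know of no frequentist coverage theorem, positive or negative, in this setting.

In this paper we determine when the trained method can be trusted, and we repair it when it cannot. As is usual for adaptive credible sets, coverage is studied over polished tail functions, and the radius may be multiplied by a constant. Throughout, $m\ge\log^2n$. Our results are the following.
\begin{enumerate}[label=(\roman*)]
\item Let the amplitude, length scale and smoothness of a Mat\'ern prior, the noise level and the positions of $m$ inducing points all be trained. Then credible balls are honest over $\beta$-smooth polished tail functions \emph{if and only if} $m\gtrsim n^{d/(d+2\beta)}$ (Theorem~\ref{thm:free}). Those of the exact empirical Bayes posterior are honest, so coverage does not carry over to approximations that are too sparse.
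\item For spectral features and evenly spread inducing points we find the size of the failure. Below the threshold, the error at a self-similar $f_0$ exceeds the credible radius by a factor of exact order $(n/m^{1+2\beta/d})^{1/4}$. This happens even if $f_0$ is drawn from a prior in the family being fitted (Theorem~\ref{thm:over}).
\item Let $\hat t=\tr(K_{\bs{ff}}-Q_{\bs{ff}})/\hat\sigma^2$ be the trace term of the trained ELBO. Multiplying the radius by $\sqrt{1+\hat t/m}$ restores honest coverage for \emph{every} $m$, whatever the type of inducing variables (Theorem~\ref{thm:main}). The corrected pointwise intervals cover $f_0$ on most of the domain.
\item Doubling $m$ until $\hat t\le m$ selects a number of inducing variables of the order of the unknown optimal dimension for $f_0$. The resulting credible balls are honest and have radius $O(n^{-\beta/(d+2\beta)})$, with no logarithmic factor and no lower bound on $\beta>0$ (Corollary~\ref{cor:stop}).
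\end{enumerate}
Results (ii)--(iv) do not require a global maximiser of the non-concave ELBO.

Section~\ref{sec:vb} describes the trained method, and Section~\ref{sec:setting} the priors and regression functions that we consider. Section~\ref{sec:main} contains the general coverage theorem and the stopping rule. Section~\ref{sec:over} treats overconfidence. In Section~\ref{sec:examples} we turn to Mat\'ern and series priors and prove (i). Auxiliary results are proved in two appendices.

\subsection{Notation}
The norm of $L^2(\calX,G)$ is $\|\cdot\|$. We put $(v,w)_n=\sum_{i=1}^nv(x_i)w(x_i)$ and $|v|_n^2=(v,v)_n$, and use the same symbols for vectors in $\bbR^n$. We write $\lesssim$ for inequality up to a constant factor that does not depend on $n$, $m$, the hyperparameters or the choice of $f_0$ in the class at hand, and $\asymp$ if this holds in both directions. \emph{With high probability} means with probability tending to one under the law $\Pz$ of the data, uniformly over that class. All statements are for $n$ sufficiently large, and data-dependent choices are assumed measurable.

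\section{Inducing variables variational Bayes with trained hyperparameters}\label{sec:vb}

Let $k_\eta$ be covariance kernels on $\calX$, indexed by $\eta$ in a compact subset $E$ of a Euclidean space. We use the likelihood with noise level $\sigma\in[\sigma_-,\sigma_+]\subset(0,\infty)$, an interval containing $\sigma_0$, and the centred GP prior with covariance $\sigma^2\tau k_\eta$. The amplitude $\tau>0$ is thus measured relative to the noise. Let $(\bbH_\eta,\|\cdot\|_\eta)$ be the RKHS of $k_\eta$. For $\theta=(\tau,\eta)$, let $\bbH_\theta$ be the same space with squared norm $\|h\|_\theta^2=\|h\|_\eta^2/\tau$.

Inducing variables $\bs u=(u_1,\ldots,u_m)$ are continuous linear functionals of the prior process $f$; inducing points correspond to $u_j=f(z_j)$. They enter only through the span $\bbH_{\bs u}\subset\bbH_\eta$ of the functions $x\mapsto\cov(f(x),u_j)$, which does not depend on $\sigma$ or $\tau$. Let $P$ be the orthogonal projection of $\bbH_\theta$ onto $\bbH_{\bs u}$. With $k_x=\tau k_\eta(x,\cdot)$, define
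\[
K=[\langle k_{x_i},k_{x_j}\rangle_\theta]_{i,j\le n},\qquad Q=[\langle Pk_{x_i},k_{x_j}\rangle_\theta]_{i,j\le n}.
\]
These are the usual matrices $K_{\bs{ff}}$ and $Q_{\bs{ff}}$ divided by $\sigma^2$. The ELBO $\calL=\calL(\sigma,\tau,\eta,\bs u)$ of \citet{titsias} is given by
\begin{equation}\label{eq:elbo}
-2\calL=n\log(2\pi\sigma^2)+\sigma^{-2}\bs y^T(I+Q)^{-1}\bs y+p,
\end{equation}
where the \emph{penalty} $p$ and the \emph{trace term} $t$ are
\[
p=\log\det(I+Q)+t,\qquad t=\tr(K-Q).
\]

The variational posterior $\Psi$ is a GP. Its mean $\hat f$ attains the minimum in
\begin{equation}\label{eq:ridge}
\bs y^T(I+Q)^{-1}\bs y=\min_{h\in\bbH_{\bs u}}\big(|\bs y-h|_n^2+\|h\|_\theta^2\big);
\end{equation}
see \citet{wild} and \citet{nsz23}. Its variance at $x$ is
\begin{equation}\label{eq:var}
s^2(x)=\sigma^2\langle k_x,(I+PAP)^{-1}k_x\rangle_\theta ,
\end{equation}
where $A$ is the positive operator on $\bbH_\theta$ with $\langle Av,v\rangle_\theta=|v|_n^2$. This is Titsias' formula written in an orthonormal basis of $\bbH_{\bs u}$. We put $V=\int s^2\,dG$. We fix $\gamma\in(0,1)$, define the radius $\rho$ by $\Psi(\|f-\hat f\|\le\rho)=1-\gamma$, and consider the credible balls
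\[
\calC(L)=\{f:\|f-\hat f\|\le L\rho\}.
\]

Training starts from a pair $(\eta^\circ,\bs u^\circ)$. The range of $\tau$ and the requirements on this pair are specified in the next section.

\begin{definition}\label{def:trained}
The variational posterior at data-dependent values $(\hat\sigma,\hat\tau,\hat\eta,\hat{\bs u})$, with at most $m$ inducing variables, is \emph{trained} if
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=3em]
\item $(\hat\sigma,\hat\tau)$ maximises $\calL(\cdot,\cdot,\hat\eta,\hat{\bs u})$, and
\item $\calL(\hat\sigma,\hat\tau,\hat\eta,\hat{\bs u})\ge\max_{\sigma,\tau}\calL(\sigma,\tau,\eta^\circ,\bs u^\circ)-1$.
\end{enumerate}
\end{definition}

A global maximiser is trained. So is the output of any ascent method that begins and ends with a maximisation over the two scalars $\sigma$ and $\tau$. The variables $\hat{\bs u}$ may depend on the responses in any way. We write $\hat\theta,\hat p,\hat t$ for the trained values, and
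\[
\hat\kappa=\hat t/m
\]
for the trace term per inducing variable.

\section{Priors and polished tail functions}\label{sec:setting}

We consider kernels whose RKHSs belong to a common scale of Sobolev type. Section~\ref{sec:examples} verifies the following for Mat\'ern and series priors. The basis in it need not be known, and need not diagonalise the kernels.

\begin{assumption}\label{ass}
There are an orthonormal basis $(\varphi_j)$ of $L^2(\calX,G)$ and a continuous function $a$ on $E$, with minimum $a_->1$ and maximum $a_+$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_{j\le M}\varphi_j(x)^2\asymp M$, uniformly in $x\in\calX$ and all large $M$;
\item $\bbH_\eta$ consists of the functions $v=\sum_jv_j\varphi_j$ with $\sum_jj^{a(\eta)}v_j^2<\infty$, and $\|v\|_\eta^2\asymp\sum_jj^{a(\eta)}v_j^2$;
\item $\eta\mapsto k_\eta$ is Lipschitz for the supremum norm.
\end{enumerate}
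\end{assumption}

This assumption is in force from now on. We write $a=a(\eta)$ and split $v=v_{\le M}+v_{>M}$ according to the index $j$. By the Cauchy--Schwarz inequality and summation of (a) over dyadic blocks,
\begin{equation}\label{eq:sup}
\sup_xv_{\le M}(x)^2\lesssim M\|v\|^2,\qquad \sup_xv_{>M}(x)^2\lesssim M^{1-a}\|v\|_\eta^2 .
\end{equation}
The effective dimension of the prior is $J_\theta=(n\tau)^{1/a}$. In terms of it,
\begin{equation}\label{eq:norm}
\|v\|_\theta^2\asymp n\sum_j(j/J_\theta)^av_j^2 .
\end{equation}
Put $N=\lfloor n/\log^2n\rfloor$ and $m_0=\lceil\log^2n\rceil$. We train over $\Theta_n=\{\theta:1\le J_\theta\le N\}$ and take $m_0\le m\le n$.

We say that $(\eta,\bs u)$ satisfies the \emph{Jackson inequality} if
\begin{equation}\label{eq:jackson}
\|v\|^2\lesssim(m\wedge N)^{-a}\|v\|_\eta^2\qquad\text{for all }v\in\bbH_\eta\text{ with }Pv=0 .
\end{equation}
We require that the starting pair has $a(\eta^\circ)=a_+$ and satisfies \eqref{eq:jackson} with high probability. We shall see that spectral features qualify, as does a regular grid of inducing points for a Mat\'ern prior.

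The regularity of $f=\sum_jf_j\varphi_j$ is measured by
\[
\omega_f(J)=\sum_j\min\{1,(j/J)^{a_+}\}f_j^2\asymp\inf_{h\in\bbH_{\eta^\circ}}\big(\|f-h\|^2+J^{-a_+}\|h\|_{\eta^\circ}^2\big),\qquad J\ge1 .
\]
The function $\omega_f$ is nonincreasing, and $J^{a_+}\omega_f(J)$ is nondecreasing. For $0<\beta\le da_+/2$ and $B>0$ let
\[
\calF^\beta=\big\{f:\ \sup_x|f(x)|\le B,\ \ \omega_f(J)\le BJ^{-2\beta/d}\text{ for all }J\ge1\big\}.
\]
For Mat\'ern priors the second condition describes a ball in the Besov space $B^\beta_{2,\infty}$ when $\beta<da_+/2$. This space contains the H\"older and Sobolev spaces of order $\beta$.

With $\omega=\omega_{f_0}$, we define the \emph{oracle dimension} $D$, at which squared bias and variance balance, and the benchmark $R$ for $m$ inducing variables:
\[
D=\min\{J\in\mathbb N:J\ge m_0,\ n\omega(J)\le J\},\qquad J_*=m\wedge D,\qquad R=J_*+n\omega(J_*).
\]
On $\calF^\beta$ we have $D\lesssim n^{d/(d+2\beta)}$ and $R/n\lesssim n^{-2\beta/(d+2\beta)}+m^{-2\beta/d}$. If $D>m_0$, then $n\omega(D-1)>D-1$. It follows that
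\begin{equation}\label{eq:R}
D\le R\le2D\quad\text{if }m\ge D,\qquad\qquad D\le R\le2n\omega(m)\quad\text{if }m<D .
\end{equation}

No confidence set is both honest and of adaptive size over a full range of smoothness classes \citep{robins}. Following \citet{svv}, we therefore restrict to \emph{polished tail} functions. For a constant $\Lambda>1$ let
\[
\calP_n^\beta=\big\{f_0\in\calF^\beta:\ \omega(\Lambda J)\le\omega(J)/2\text{ for all }J\ge\Lambda,\ \ D>m_0\big\}.
\]
The condition of \citet{svv} amounts to the same halving property for the tail sums $\sum_{j\ge J}f_{0,j}^2$. It implies ours for a larger constant, since these sums are at most $\omega(J)$ and $\omega(\Lambda^2J)\le\omega(J)/\Lambda+\sum_{j\ge\Lambda J}f_{0,j}^2$. Every fixed $f_0\ne0$ has $D>m_0$ eventually, because $\omega(J)\ge J^{-a_+}\|f_0\|^2$. Coverage of exact posteriors in regression under conditions of this type is studied by \citet{sniekers} and \citet{rousseau}.

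We shall use three lemmas, proved in Appendix~\ref{app:A}. The first compares empirical and population norms.

\begin{lemma}\label{lem:design}
With high probability, for all $\eta\in E$ and $v\in\bbH_\eta$,
\begin{equation}\label{eq:design}
\big|n^{-1}|v|_n^2-\|v\|^2\big|\le\tfrac12\|v\|^2+\sum_{j>N}(j/N)^av_j^2 .
\end{equation}
On this event $|v|_n^2+\|v\|_\theta^2\asymp n\|v\|^2+\|v\|_\theta^2$ for all $\theta\in\Theta_n$ and $v\in\bbH_\theta$.
\end{lemma}

Applying \eqref{eq:design} to functions that vanish on the design shows that $\bs u=(f(x_1),\ldots,f(x_n))$ satisfies \eqref{eq:jackson}. Hence \emph{the exact empirical Bayes posterior is a trained variational posterior}, with $m=n$ and $\hat\kappa=0$.

The second lemma relates the radius to the penalty, for arbitrary inducing variables. Let $\psi(z)=z/(1+z)$.

\begin{lemma}\label{lem:spread}
There is $c>0$ such that on the event \eqref{eq:design}, for all $\sigma$, all $\theta\in\Theta_n$ and all collections of at most $m$ inducing variables,
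\begin{gather}
\log\det(I+K)\asymp J_\theta,\qquad \tr\psi(K)\le(1-c)\log\det(I+K),\qquad \log\det(I+K)\le p,\label{eq:logdet}\\
J_\theta+J_\theta^am^{1-a}\lesssim nV\asymp n\rho^2\lesssim p\lesssim(J_\theta\wedge m)+t .\label{eq:spread}
\end{gather}
\end{lemma}

The third controls the noise over the whole RKHS. This is what lets us optimise the inducing variables without a union bound over their possible values. Let
\[
q_\theta(h)=|h-f_0|_n^2+\|h\|_\theta^2 .
\]

\begin{lemma}\label{lem:noise}
There are $c_0\in(0,1)$ and $C>0$ such that for $f_0\in\calF^\beta$, with high probability, for all $\theta\in\Theta_n$ and $h\in\bbH_\theta$,
\[
|(\bs\varepsilon,h-f_0)_n|\le\sqrt{\Xi_\theta\,q_\theta(h)}+1,\qquad \Xi_\theta=(1-c_0)^3\sigma_0^2\log\det(I+K)+C\log n .
\]
\end{lemma}

\section{Main results}\label{sec:main}

The next theorem applies to every trained variational posterior. The constants in its bounds, including $L$, do not depend on $\beta$ or $B$.

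\begin{theorem}\label{thm:main}
Let $m_0\le m\le n$ and let $\Psi$ be a trained variational posterior.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $f_0\in\calF^\beta$, with high probability, $\int\|f-f_0\|^2\,d\Psi(f)\lesssim R/n$ and $\rho^2\lesssim R/n$.
\item For $f_0\in\calP_n^\beta$, with high probability, $(1+\hat\kappa)\rho^2\gtrsim R/n$. Consequently, for some constant $L$,
\[
\inf_{f_0\in\calP_n^\beta}\Pz\big(f_0\in\calC(L\sqrt{1+\hat\kappa})\big)\to1 .
\]
\item For every $\delta>0$ there is a constant $L$ such that for $f_0\in\calP_n^\beta$, with high probability,
\[
G\big(x:|\hat f(x)-f_0(x)|\le L\sqrt{1+\hat\kappa}\,s(x)\big)\ge1-\delta .
\]
\item For $f_0\in\calP_n^\beta$ and $m\gtrsim D$, with high probability, $\hat\kappa\lesssim1$ and $\rho^2\asymp D/n$. In this case \textup{(ii)} and \textup{(iii)} hold without the factor $1+\hat\kappa$.
\end{enumerate}
\end{theorem}

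Part (iii) is coverage ``across the function'' in the sense of \citet{wahba}.

\begin{proof}
Write $\hat J=J_{\hat\theta}$ and $a=a(\hat\eta)$. By Lemma~\ref{lem:oracle} below, with high probability,
\begin{equation}\label{eq:oracle}
n\|\hat f-f_0\|^2+|\hat f-f_0|_n^2+\|\hat f\|_{\hat\theta}^2+\hat p\lesssim R .
\end{equation}
The rest of the argument is deterministic, given \eqref{eq:design} and \eqref{eq:oracle}.

(i) The integral equals $\|\hat f-f_0\|^2+V$, and $nV\asymp n\rho^2\lesssim\hat p$ by \eqref{eq:spread}.

(ii) We first show that a function as close to $f_0$ as $\hat f$ must have a large RKHS norm. By \eqref{eq:R} and $n\omega(D-1)>D-1$ we have $n\omega(J_*/2)\ge R/4$. For a fixed integer $l$ and $J=J_*/(2\Lambda^l)$, the polished tail condition then gives $n\omega(J)\ge2^{l-2}R$. On the other hand, $\min\{1,(j/J)^{a_+}\}\le(j/J)^a$, so by \eqref{eq:norm} and \eqref{eq:oracle},
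\[
n\omega(J)\le2n\|\hat f-f_0\|^2+2n\omega_{\hat f}(J)\le CR+C(\hat J/J)^a\|\hat f\|_{\hat\theta}^2,
\]
with $C$ independent of $l$. Choosing $l$ with $2^{l-2}\ge2C$ yields
\begin{equation}\label{eq:key}
R\lesssim(\hat J/J_*)^a\|\hat f\|_{\hat\theta}^2 .
\end{equation}

If $m\ge D$, then \eqref{eq:key} and $\|\hat f\|_{\hat\theta}^2\lesssim R$ give
\begin{equation}\label{eq:case1}
\hat J\gtrsim D\asymp R .
\end{equation}
If $m<D$, then $\hat J^am^{1-a}\lesssim\hat p=O(n)$, so $\hat J=O(n(m/n)^{1-1/a})=o(N)$. Lemma~\ref{lem:amp} below therefore applies, and with \eqref{eq:spread} it gives $\|\hat f\|_{\hat\theta}^2\lesssim\hat p\lesssim m(1+\hat\kappa)$. Inserting this in \eqref{eq:key}, we get
\begin{equation}\label{eq:case2}
(1+\hat\kappa)\hat J^am^{1-a}\gtrsim R .
\end{equation}
In both cases the first inequality in \eqref{eq:spread} shows that $(1+\hat\kappa)n\rho^2\gtrsim R$. Coverage follows from \eqref{eq:oracle}.

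(iii) Here constants may depend on $\delta$. We claim that
\begin{equation}\label{eq:local}
(1+\hat\kappa)\int_Ss^2\,dG\gtrsim R/n\qquad\text{whenever }G(S)\ge\delta/2 .
\end{equation}
By \eqref{eq:var}, $\hat\sigma^{-2}\int_Ss^2\,dG$ is the trace of the quadratic form $\int_Sv^2\,dG$ relative to the squared norm $\|v\|_{\hat\theta}^2+|Pv|_n^2$. So for every finite-dimensional subspace $U'\subset\bbH_{\hat\theta}$,
\begin{equation}\label{eq:subspace}
\int_Ss^2\,dG\gtrsim\dim(U')\min_{0\ne v\in U'}\frac{\int_Sv^2\,dG}{\|v\|_{\hat\theta}^2+|Pv|_n^2}.
\end{equation}
On the span of $\varphi_1,\ldots,\varphi_M$, and relative to $\|v\|^2$, the form $\int_Sv^2\,dG$ has $M$ eigenvalues in $[0,1]$. By Assumption~\ref{ass}(a) their sum is at least $2c_1M$ for some $c_1>0$. Hence this span has a subspace $U$ of dimension at least $c_1M$ on which $\int_Sv^2\,dG\ge c_1\|v\|^2$.

If $m<D$, take $M=\lceil2m/c_1\rceil$ and $U'=U\cap\ker P$. Then $\dim U'\ge m$, and $\|v\|_{\hat\theta}^2\lesssim n(m/\hat J)^a\|v\|^2$ on $U'$. Now \eqref{eq:subspace} and \eqref{eq:case2} give \eqref{eq:local}.

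If $m\ge D$, take $M=D$. By \eqref{eq:case1}, \eqref{eq:norm} and \eqref{eq:design} we have $\|v\|_{\hat\theta}^2+|v|_n^2\lesssim n\|v\|^2$ on $U$. The form $|(I-P)v|_n^2$ has trace $\hat t\lesssim D$ on $\bbH_{\hat\theta}$. It is therefore bounded by a constant times $\|v\|_{\hat\theta}^2$ on a subspace of codimension at most $c_1D/2$. Let $U'$ be the intersection of that subspace with $U$. Then $\dim U'\ge c_1D/2$ and $|Pv|_n^2\lesssim n\|v\|^2$ on $U'$, so \eqref{eq:subspace} again gives \eqref{eq:local}.

By \eqref{eq:local} there is $c_2>0$ such that $\{x:(1+\hat\kappa)s^2(x)<c_2R/n\}$ has measure less than $\delta/2$. By \eqref{eq:oracle} and Markov's inequality, the same is true of $\{x:(\hat f-f_0)^2(x)>L^2c_2R/n\}$ for large $L$.

(iv) If $D\lesssim m<D$, then $\omega(m)\le(D/m)^{a_+}\omega(D)\lesssim D/n$. So $R\asymp D$ whenever $m\gtrsim D$, and $\hat t\le\hat p\lesssim D\lesssim m$. Now use (i)--(iii).
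\end{proof}

The statistic $\hat\kappa$ comes with the ELBO at no extra cost, and by the theorem a bounded value certifies the credible ball. This suggests a way to choose $m$. We train with $m_i=2^im_0$ inducing variables for $i=0,1,\ldots$, and stop at
\begin{equation}\label{eq:stop}
\hat m=\min\{m_i:\hat t\le m_i\}.
\end{equation}
We assume that with high probability all the starting pairs satisfy \eqref{eq:jackson} with a common constant, as is the case in our examples.

\begin{corollary}\label{cor:stop}
Consider the trained variational posterior with $\hat m$ inducing variables. For $f_0\in\calP_n^\beta$, with high probability,
\[
\hat m\asymp D\lesssim n^{d/(d+2\beta)},\qquad \int\|f-f_0\|^2\,d\Psi(f)\asymp\rho^2\asymp D/n\lesssim n^{-2\beta/(d+2\beta)} .
\]
Moreover $\inf_{f_0\in\calP_n^\beta}\Pz(f_0\in\calC(L))\to1$ for a constant $L$ that does not depend on $\beta$ or $B$.
\end{corollary}

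\begin{proof}
By Lemma~\ref{lem:oracle}, the conclusions of Theorem~\ref{thm:main} hold for all $m_i\le n$ simultaneously. For $m_i\ge D$ we have $\hat t\lesssim D$, so $\hat m\lesssim D$. At $m=\hat m$ we have $\hat\kappa\le1$. By \eqref{eq:R}, Theorem~\ref{thm:main}(ii) and \eqref{eq:spread},
\[
D\le R\lesssim n\rho^2\lesssim\hat m+\hat t\le2\hat m\lesssim D .
\]
The remaining assertions follow from Theorem~\ref{thm:main}(i) and $V\asymp\rho^2$.
\end{proof}

With inducing points, every evaluation of the ELBO in this procedure costs $O(nD^2)$, the same order as if $D$ were known. The trace term is commonly used to control the Kullback--Leibler divergence \citep{burt}. The rule \eqref{eq:stop} does not ask it to be small, only to be below $m$. Early stopping for adaptive variational \emph{estimation} has recently been studied by \citet{ohn}.

It remains to prove the two lemmas used above.

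\begin{lemma}\label{lem:oracle}
For $f_0\in\calF^\beta$, inequality \eqref{eq:oracle} holds with high probability. In the setting of \eqref{eq:stop} it holds with high probability for all $m_i\le n$ simultaneously.
\end{lemma}

\begin{proof}
We work on the events of Lemmas~\ref{lem:design} and~\ref{lem:noise}, and may assume that $|\bs\varepsilon|_n^2\ge(1-c_0/2)n\sigma_0^2$. By \eqref{eq:ridge},
\begin{equation}\label{eq:fit}
\bs y^T(I+Q)^{-1}\bs y=|\bs\varepsilon|_n^2+\min_{h\in\bbH_{\bs u}}\big(q_\theta(h)-2(\bs\varepsilon,h-f_0)_n\big).
\end{equation}

\emph{Truncation.} Let $f_*=(f_0)_{\le J_*}$ and $g=f_0-f_*$, so that $n\|g\|^2\le R$. Let $\epsilon=\min\{1/2,2\beta/d\}$. Applying \eqref{eq:sup} to dyadic blocks gives
\[
\sup_x|f_*(x)|\lesssim\sum_{i:2^i\le J_*}\sqrt{2^i\omega(2^i)}=O\big(J_*^{(1-\epsilon)/2}\big).
\]
Thus $|g|_n^2$ has mean at most $R$ and variance at most $R\sup g^2=O(RJ_*^{1-\epsilon})$. By Chebyshev's inequality and $R\ge J_*$,
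\begin{equation}\label{eq:resid}
|g|_n^2\le2R
\end{equation}
except with probability $O(J_*^{-\epsilon})$. Apart from \eqref{eq:jackson}, this is the only event that depends on $m$, and it does so only through $J_*$. Summed over the distinct values of $m_i\wedge D$, the exceptional probabilities are $O(m_0^{-\epsilon})$. This accounts for the second assertion.

\emph{The noise level.} By Lemma~\ref{lem:noise}, the minimum in \eqref{eq:fit} is at least $-\Xi_\theta-2$, and $\Xi_\theta\lesssim N=o(n)$. By (T1), $\hat\sigma^2$ is the point of $[\sigma_-^2,\sigma_+^2]$ closest to $n^{-1}\bs y^T(I+Q)^{-1}\bs y$. Hence $\hat\sigma^2\ge(1-c_0)\sigma_0^2$.

\emph{Lower bound.} Let
\[
F=q_{\hat\theta}(\hat f)-2(\bs\varepsilon,\hat f-f_0)_n+\hat\sigma^2\hat p .
\]
We have $2\sqrt{\Xi q}\le(1-c_0)q+\Xi/(1-c_0)$. By \eqref{eq:logdet} and the previous step, $\Xi_{\hat\theta}\le(1-c_0)^2\hat\sigma^2\hat p+C\log n$. So Lemma~\ref{lem:noise} gives
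\begin{equation}\label{eq:lower}
F\ge c_0\big(q_{\hat\theta}(\hat f)+\hat\sigma^2\hat p\big)-C'\log n .
\end{equation}

\emph{Upper bound.} Let $\theta=(\tau,\eta^\circ)$ have $J_\theta=J_*$, and let $P,p,t$ refer to $(\theta,\bs u^\circ)$. Note that $J_*\le m'=m\wedge N$. By \eqref{eq:norm}, $\|f_*\|_\theta^2\lesssim n\omega(J_*)\le R$. Put $h=Pf_*$ and $v=f_*-h$. The Jackson inequality gives $n\|v\|^2\lesssim(J_*/m')^{a_+}\|v\|_\theta^2\lesssim R$, so $|v|_n^2\lesssim R$ by Lemma~\ref{lem:design}. With \eqref{eq:resid} this shows $q_\theta(h)\lesssim R$.

By \eqref{eq:sup} with $M=m'$ and by \eqref{eq:jackson}, every $w\in\ker P$ satisfies $\sup w^2\lesssim\tau(m')^{1-a_+}\|w\|_\theta^2$. Therefore
\[
t=\sum_{i=1}^n\|(I-P)k_{x_i}\|_\theta^2\lesssim J_*^{a_+}(m')^{1-a_+}\le J_* ,
\]
and $p\lesssim J_*$ by \eqref{eq:spread}. Also $\Xi_\theta\lesssim J_*$. We now apply (T2) with $\sigma=\hat\sigma$ and use \eqref{eq:elbo} and \eqref{eq:fit}:
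\[
F\le q_\theta(h)-2(\bs\varepsilon,h-f_0)_n+\hat\sigma^2p+2\hat\sigma^2\lesssim R .
\]

\emph{Conclusion.} Since $R\ge\log^2n$, comparison with \eqref{eq:lower} gives $q_{\hat\theta}(\hat f)+\hat p\lesssim R$. The coefficients of $\hat f-f_*$ beyond $N$ are those of $\hat f$. So by \eqref{eq:design}, \eqref{eq:norm} and \eqref{eq:resid},
\[
n\|\hat f-f_*\|^2\lesssim|\hat f-f_*|_n^2+\|\hat f\|_{\hat\theta}^2\lesssim R .
\]
Adding $n\|g\|^2\le R$ completes the proof.
\end{proof}

The second lemma is a finite-difference form of the stationarity equation for the amplitude, which for the exact evidence goes back at least to \citet{mackay}.

\begin{lemma}\label{lem:amp}
Suppose \textup{(T1)} holds. If $J_{\hat\theta}\le N/2$, then $\|\hat f\|_{\hat\theta}^2\le2\hat\sigma^2\hat p$. If $J_{\hat\theta}\ge2$, then $\hat\sigma^2\hat t\le2\|\hat f\|_{\hat\theta}^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:elbo} and \eqref{eq:ridge}, the pair $(\hat\tau,\hat f)$ minimises $|\bs y-h|_n^2+\|h\|_\theta^2+\hat\sigma^2p$ over $(\tau,h)$. Keep $h=\hat f$ fixed. Doubling $\tau$ halves $\|h\|_\theta^2$ and at most doubles $p$. Halving $\tau$ doubles $\|h\|_\theta^2$ and lowers $p$ by at least $t/2$. Under the respective conditions the new value of $\theta$ lies in $\Theta_n$, so the objective cannot decrease.
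\end{proof}

\section{Overconfidence with too few inducing variables}\label{sec:over}

We now show that the factor $\sqrt{1+\hat\kappa}$ is needed, and that it has the right order. The mechanism is as follows. For a fixed prior, a sparse approximation is protected by the prior variance that the inducing variables leave unexplained. The trace term charges for exactly this variance. Training reduces the charge by shrinking the amplitude, which does little harm to the fit, and the protection is lost.

We say that $(\eta,\bs u)$ satisfies the \emph{Bernstein inequality} if
\begin{equation}\label{eq:bernstein}
\|h\|_\eta^2\lesssim m^a\|h\|^2\qquad\text{for all }h\in\bbH_{\bs u}.
\end{equation}
We call $f_0\in\calF^\beta$ \emph{self-similar} if also $\omega(J)\ge B^{-1}J^{-2\beta/d}$ for all $J\ge1$.

\begin{theorem}\label{thm:over}
Let $f_0\in\calF^\beta$ be self-similar, with $2\beta/d<a_-$, and let $m_0\le m=o(n^{d/(d+2\beta)})$. Consider a trained variational posterior for which $(\hat\eta,\hat{\bs u})$ satisfies \eqref{eq:jackson} and \eqref{eq:bernstein} with high probability. Then, with high probability,
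\[
\|\hat f-f_0\|^2\asymp m^{-2\beta/d},\qquad
\frac{\|\hat f-f_0\|^2}{\rho^2}\asymp1+\hat\kappa\asymp\Big(\frac n{m^{1+2\beta/d}}\Big)^{1/2}.
\]
In particular $\Pz(f_0\in\calC(L_n))\to0$ whenever $L_n=o\big((n/m^{1+2\beta/d})^{1/4}\big)$.
\end{theorem}

\begin{proof}
We have $f_0\in\calP_n^\beta$ for a suitable $\Lambda$, as well as $m<D$ and $R\asymp nm^{-2\beta/d}$. By \eqref{eq:oracle}, $\|\hat f-f_0\|^2\lesssim m^{-2\beta/d}$.

Let $a=a(\hat\eta)$ and $f_*=(f_0)_{\le m}$. Since $a\ge a_->2\beta/d$, summing over dyadic blocks gives $\|f_*\|_{\hat\eta}^2\lesssim m^{a-2\beta/d}$. The projection $h$ of $f_*$ onto $\bbH_{\hat{\bs u}}$ obeys the same bound, and $\|h-f_0\|^2\lesssim m^{-2\beta/d}$ by \eqref{eq:jackson}. Applying \eqref{eq:bernstein} to $\hat f-h$, we find
\begin{equation}\label{eq:smallnorm}
\|\hat f\|_{\hat\eta}^2\lesssim m^{a-2\beta/d}.
\end{equation}
For $M\ge1$ it follows that
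\[
B^{-1}(Mm)^{-2\beta/d}\le2\|\hat f-f_0\|^2+2\omega_{\hat f}(Mm)\le2\|\hat f-f_0\|^2+CM^{-a_-}m^{-2\beta/d}.
\]
A large constant $M$ gives $\|\hat f-f_0\|^2\gtrsim m^{-2\beta/d}$.

As in the proof of Lemma~\ref{lem:oracle}, \eqref{eq:sup} and \eqref{eq:jackson} imply $\hat t\lesssim n\hat\tau m^{1-a}$. If $J_{\hat\theta}<2$, this is bounded by a constant. Otherwise Lemma~\ref{lem:amp} and \eqref{eq:smallnorm} give $\hat t\lesssim\hat\tau^{-1}m^{a-2\beta/d}$, and multiplying the two bounds yields $\hat t^2\lesssim nm^{1-2\beta/d}\asymp mR$. In either case, by \eqref{eq:spread},
\[
n\rho^2\lesssim m+\hat t\lesssim\sqrt{mR},\qquad 1+\hat\kappa\lesssim\sqrt{R/m}.
\]
By Theorem~\ref{thm:main}(ii) the product of $n\rho^2$ and $1+\hat\kappa$ is at least of the order $R$. So both bounds are attained, which proves the theorem.
\end{proof}

Both kinds of inducing variables in \citet{nsz22} fall under the theorem. These \emph{spectral features} are the projections of $f$ on the leading $m$ eigenfunctions of the covariance operator, and of $(f(x_i))_{i\le n}$ on the leading $m$ eigenvectors of $K$.

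\begin{lemma}\label{lem:spectral}
On the event \eqref{eq:design}, for all $\eta$, both kinds of spectral features satisfy \eqref{eq:jackson}. They satisfy \eqref{eq:bernstein} if $m=o(N)$.
\end{lemma}

\begin{proof}
In the first case $\bbH_{\bs u}$ is the leading $m$-dimensional eigenspace of the form $\|v\|^2$ on $\bbH_\eta$. Its eigenvalues are of the order $j^{-a}$, which gives both inequalities. In the second case the form is $n^{-1}|v|_n^2$. By \eqref{eq:eigen} in Appendix~\ref{app:A}, both inequalities hold with this form in place of $\|v\|^2$. By \eqref{eq:design}, each of the two forms is at most twice the other plus $CN^{-a}\|v\|_\eta^2$. The extra term is harmless in \eqref{eq:jackson}, and is absorbed in the left side of \eqref{eq:bernstein} if $m=o(N)$.
\end{proof}

\section{Concrete examples}\label{sec:examples}

\subsection{Mat\'ern kernel}

Let $\calX=[0,1]^d$ and let $G$ have a density bounded away from zero and infinity. The Mat\'ern kernel with smoothness $\alpha$ and length scale $\ell$ is
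\[
k_\eta(x,x')=c_\eta\int_{\bbR^d}e^{i\xi\cdot(x-x')}(1+\ell^2|\xi|^2)^{-r}\,d\xi,\qquad r=\alpha+d/2,
\]
with $c_\eta$ such that $k_\eta(x,x)=1$. We let $\eta=(\alpha,\ell)$ range over $E=[\alpha_-,\alpha_+]\times[\ell_-,\ell_+]\subset(0,\infty)^2$. Either interval may be a single point.

A set $Z\subset\calX$ of at most $m$ points is \emph{quasi-uniform} if its points are at mutual distance $\gtrsim m^{-1/d}$ and every $x\in\calX$ is within distance $\lesssim m^{-1/d}$ of $Z$. A regular grid is an example. The next lemma is proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:matern}
The Mat\'ern family satisfies Assumption~\ref{ass} with $a=1+2\alpha/d$. Quasi-uniform inducing points satisfy \eqref{eq:jackson} and \eqref{eq:bernstein}, uniformly in $\eta$.
\end{lemma}

So Theorem~\ref{thm:main} and Corollary~\ref{cor:stop} hold for all $0<\beta\le\alpha_++d/2$ when training starts from $\alpha_+$ and a grid, wherever it moves the points afterwards. Theorem~\ref{thm:over} holds for $\beta<\alpha_-+d/2$ if the points are kept quasi-uniform.

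\begin{remark}\rm
Overconfidence is not caused by a misspecified prior. Fix $\alpha_-=\alpha_+=\alpha$ and draw $f_0$ from a Mat\'ern prior with this smoothness. By Assumption~\ref{ass}(b), the coefficients of $f_0$ with $2^i\le j<2^{i+1}$ form a Gaussian vector whose covariance matrix has all eigenvalues of the order $2^{-ia}$. By chi-square tail bounds and the Borel--Cantelli lemma, their sum of squares is almost surely of the order $2^{-2i\alpha/d}$. The path is also bounded. Hence $f_0$ is almost surely self-similar with $\beta=\alpha$ and some $B$, and Theorem~\ref{thm:over} applies to it.
\end{remark}

Freely optimised inducing points may cluster, and then \eqref{eq:bernstein} is not available. One might hope that this freedom removes the problem. It does not. Call the variational posterior \emph{fully trained} if it uses at most $m$ inducing points in $\calX$, satisfies (T1), and has an ELBO within $1$ of the supremum over $\sigma$, $\theta\in\Theta_n$ and all such sets of points. The failure occurs at multiples of the Weierstrass function
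\[
W(x)=\sum_{i=0}^\infty2^{-i\beta}\cos(2\pi2^ix^{(1)}),
\]
where $x^{(1)}$ is the first coordinate of $x$.

\begin{theorem}\label{thm:free}
Consider the fully trained Mat\'ern variational posterior with $m_0\le m\le n$. Let $0<\beta<\alpha_++d/2$ and let the constant $\Lambda$ in $\calP_n^\beta$ be large enough.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $m\gtrsim n^{d/(d+2\beta)}$, then $\inf_{f_0\in\calP_n^\beta}\Pz(f_0\in\calC(L))\to1$ for some $L$, and $\rho\lesssim n^{-\beta/(d+2\beta)}$ with high probability.
\item If $m=o(n^{d/(d+2\beta)})$, then $\inf_{f_0\in\calP_n^\beta}\Pz(f_0\in\calC(L))\to0$ for every $L$.
\item If in \textup{(ii)} also $m\ge n^c$ for some $c>0$, then for all $L,\delta>0$ there is a fixed multiple $f_0$ of $W$, belonging to $\calP_n^\beta$ for all large $n$, with $\liminf_n\Pz(f_0\in\calC(L))\le\delta$.
\end{enumerate}
\end{theorem}

Part (ii) also holds along subsequences, so the condition in (i) is necessary and sufficient. In the proof we run the method on a ladder of signal strengths and bound the \emph{sum} of the normalised squared radii. The idea of varying a parameter to bound one part of an objective is akin to the monotonicity trick of \citet{struwe}.

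\begin{proof}
A fully trained posterior satisfies (T2) with a grid as starting value, so (i) follows from Theorem~\ref{thm:main}(iv).

For (ii) and (iii), fix an integer $k$ and put $M=2\sigma_+^2/\sigma_-^2$. Consider the regression functions $W_i=\chi_iW$, where $\chi_i=M^i\chi_0$ for $i=0,\ldots,k$. For (ii), define $\chi_0$ by $n\chi_0^2m^{-2\beta/d}=C_0m$ with a large constant $C_0$; then $\chi_0\to0$. For (iii), let $\chi_0$ be a constant so small that $W_k\in\calF^\beta$. By Lemma~\ref{lem:W}(a) below, in both cases and for large $n$, each $W_i$ lies in $\calP_n^\beta$ and has oracle dimension greater than $m$. The corresponding benchmarks satisfy
\[
R_i\asymp n\chi_i^2m^{-2\beta/d}\asymp M^{2i}R_0,\qquad m\le R_i\le m^{C_1},\qquad R_i=O(n).
\]
Here and below, constants do not depend on $k$.

Generate $k+1$ data sets from $W_0,\ldots,W_k$, using the same design and the same errors. Let $\hat f_i$, $\theta_i=(\tau_i,\eta_i)$, $p_i$ and $\rho_i$ be the trained quantities for the $i$th data set, and put
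\[
e_i=|\hat f_i-W_i|_n^2,\qquad w_i=\|\hat f_i\|_{\theta_i}^2+\sigma_-^2p_i,\qquad \zeta_i=(\bs\varepsilon,\hat f_i-W_i)_n .
\]
With high probability the conclusions of Lemmas~\ref{lem:design}, \ref{lem:noise} and~\ref{lem:oracle} hold for all these data sets. Then $e_i+w_i\lesssim R_i$, and by \eqref{eq:spread},
\[
J_{\theta_i}\lesssim m(R_i/m)^{1/a_-}=o(N).
\]
With $\epsilon=1-1/a_->0$, Lemma~\ref{lem:noise} therefore gives
\begin{equation}\label{eq:zeta}
|\zeta_i|\lesssim R_i(m/R_i)^{\epsilon/2}\lesssim M^{-\epsilon i}M^{2i}R_0 .
\end{equation}

On data set $i+1$ we compare the trained solution with a competitor. The competitor has the same noise level, but uses the inducing points of solution $i$, the hyperparameter $(M\tau_i,\eta_i)\in\Theta_n$, and the function $h=M\hat f_i$ in \eqref{eq:fit}. Its squared error is $M^2e_i$. However, the squared RKHS norm of $h$ is only $M\|\hat f_i\|_{\theta_i}^2$, and the penalty is at most $Mp_i$. Full training and the choice of $M$ thus imply
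\[
e_{i+1}-2\zeta_{i+1}+w_{i+1}\le M^2e_i-2M\zeta_i+\tfrac12M^2w_i+2\sigma_+^2 .
\]
Let $\bar e_i$ and $\bar w_i$ be $e_i$ and $w_i$ divided by $M^{2i}R_0$. Using \eqref{eq:zeta}, we get
\[
\bar e_{i+1}+\bar w_{i+1}\le\bar e_i+\tfrac12\bar w_i+CM^{-\epsilon i}.
\]
On summing over $i<k$ the terms $\bar e_i$ telescope. Since $\bar e_0+\bar w_0\lesssim1$ and $n\rho_i^2\lesssim w_i$, we obtain
\begin{equation}\label{eq:sum}
\sum_{i=0}^k\frac{n\rho_i^2}{R_i}\lesssim\sum_{i=0}^k\bar w_i\lesssim1 .
\end{equation}

The errors, in contrast, are all of full size. By \eqref{eq:spread}, $n\tau_i\lesssim m^{a_+-1}R_i$. Hence
\[
\|\hat f_i/\chi_i\|_{\eta_i}^2\lesssim\tau_iR_i/\chi_i^2\lesssim n\tau_i\lesssim m^{a_++C_1}.
\]
Lemma~\ref{lem:W}(b), applied to $\hat f_i/\chi_i$, gives $n\|\hat f_i-W_i\|^2\gtrsim R_i$. So if the $i$th ball $\calC(L)$ contains $W_i$, then $n\rho_i^2/R_i\gtrsim L^{-2}$. By \eqref{eq:sum} this happens for at most $CL^2$ indices. Taking expectations,
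\[
\limsup_{n\to\infty}\sum_{i=0}^k\mathrm P_{W_i}\big(W_i\in\calC(L)\big)\le CL^2 .
\]
As $k$ is arbitrary, this proves (ii). In case (iii) the $W_i$ do not depend on $n$, and one of them has lower limiting coverage at most $CL^2/(k+1)$.
\end{proof}

The following lemma, proved in Appendix~\ref{app:B}, says that no placement of the inducing points helps to approximate $W$.

\begin{lemma}\label{lem:W}
Let $0<\beta<\alpha_++d/2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\omega_W(J)\asymp J^{-2\beta/d}$ for $J\ge1$.
\item Let $C_2>0$ and let $m$ be large. For all $\eta\in E$, all $z_1,\ldots,z_m\in\calX$ and all $h$ in the span of the $k_\eta(z_j,\cdot)$ with $\|h\|_\eta\le m^{C_2}$, we have $\|W-h\|\gtrsim m^{-\beta/d}$.
\end{enumerate}
\end{lemma}

\subsection{Random series prior}

Let $G$ be uniform on $[0,1]^d$. Let $(\varphi_j)$ be the real trigonometric basis ordered by frequency, with the sine and cosine of each frequency vector adjacent. For $\alpha\in[\alpha_-,\alpha_+]\subset(0,\infty)$ put
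\[
k_\alpha(x,x')=\sum_jj^{-1-2\alpha/d}\varphi_j(x)\varphi_j(x').
\]

\begin{corollary}
Use either kind of spectral features and maximise the ELBO over $(\sigma,\tau,\alpha)$. Then the conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:stop} hold for $0<\beta\le\alpha_++d/2$, and that of Theorem~\ref{thm:over} holds for $0<\beta<\alpha_-+d/2$.
\end{corollary}

\begin{proof}
Assumption~\ref{ass}(a) follows from $\sin^2+\cos^2=1$. Part (b) holds with equality for $a=1+2\alpha/d$, and (c) holds because $\sum_jj^{-a_-}\log j<\infty$. Now apply Lemma~\ref{lem:spectral}.
\end{proof}

\section{Conclusion}

For a fixed prior that does not oversmooth, earlier work shows that a shortage of spectral inducing variables costs precision but not coverage. After training it costs both. The order $n^{d/(d+2\beta)}$, known to suffice for optimal estimation with spectral features, is exactly the number of inducing points at which the credible balls of the trained method become reliable. The user can tell which regime applies by comparing the trace term with $m$. If the trace term is larger, one can either widen the credible sets by $\sqrt{1+\hat\kappa}$ or double $m$.

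Some questions remain open. Our guarantees involve a constant $L$ that depends on the polished tail constant, as do those of \citet{svv} for the exact posterior. For pointwise intervals we prove coverage on most of the domain, not at a prescribed point. For freely optimised points we do not know whether the overconfidence is always as large as in Theorem~\ref{thm:over}. Finally, we have kept the length scale in a compact range and have not treated the squared exponential kernel. For that kernel even the exact empirical Bayes posterior can be overconfident \citep{hadji}, so a further correction is to be expected.

\appendix

\section{Design, spread and noise}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:design}]
Let $w_j=\min\{1,(N/j)^{a_-}\}$ and $\xi(x)=(\sqrt{w_j}\varphi_j(x))_{j\ge1}\in\ell^2$. By Assumption~\ref{ass}(a), $\|\xi(x)\|_{\ell^2}^2\lesssim N$. Moreover $\Sigma=\mathrm E\,\xi(x_1)\xi(x_1)^T=\operatorname{diag}(w_j)$ has norm at most $1$.

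We use the matrix Bernstein inequality \citep[Theorem~1.4]{tropp}. If $X_i$ are i.i.d.\ centred symmetric $M\times M$ matrices, and both $X_i$ and $\mathrm EX_i^2$ have operator norm at most $b$, then $n^{-1}\sum_{i\le n}X_i$ has norm greater than $z\in(0,1]$ with probability at most $2Me^{-3nz^2/(8b)}$. We apply this to the upper left $M\times M$ block of $\xi(x_i)\xi(x_i)^T-\Sigma$, with $z=1/4$, $b\asymp N$ and $M$ a fixed power of $n$. The probability tends to zero since $n/N\ge\log^2n$.

If the power is large enough, then $\sup_x\sum_{j>M}\xi_j(x)^2\lesssim N^{a_-}M^{1-a_-}=o(1/n)$, so the other blocks have norm $o(1)$. Hence $n^{-1}\sum_i\xi(x_i)\xi(x_i)^T-\Sigma$ has norm at most $1/2$ with high probability. Evaluating its quadratic form at $(v_j/\sqrt{w_j})_j$ gives \eqref{eq:design}. The last assertion follows from \eqref{eq:norm} and $J_\theta\le N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
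Write $J=J_\theta$, and let $T$ be the operator on $\bbH_\theta$ with $\langle Tv,v\rangle_\theta=n\|v\|^2$. By \eqref{eq:norm} and the min-max principle, $\lambda_j(T)\asymp(J/j)^a$. The nonzero eigenvalues of $A$ and $PAP$ are those of $K$ and $Q$, and $t=\tr A(I-P)$.

\emph{Eigenvalues.} By \eqref{eq:sup}, $\tr A\lesssim J^a$, and the forms $|v_{>M}|_n^2$ and $n\|v_{>M}\|^2$ have trace $\lesssim J^aM^{1-a}$ on $\bbH_\theta$. The first form agrees with that of $A$ on a subspace of codimension $M$. So $M\lambda_{2M}(A)\le\sum_{j>M}\lambda_j(A)\lesssim J^aM^{1-a}$. On the span of $\varphi_1,\ldots,\varphi_j$ with $j\le N$, \eqref{eq:design} gives $|v|_n^2\ge n\|v\|^2/2$. Therefore
\begin{equation}\label{eq:eigen}
\lambda_j(A)\lesssim(J/j)^a\quad\text{for all }j,\qquad \lambda_j(A)\gtrsim(J/j)^a\quad\text{for }j\le N .
\end{equation}
It follows that $\log\det(I+K)$, $\tr\psi(K)$ and $\tr\psi(T)$ are all of the order $J$. The function $\log(1+z)-\psi(z)$ is positive and increasing on $(0,\infty)$, and $\lfloor J\rfloor$ eigenvalues of $K$ are bounded away from zero. So $\log\det(I+K)-\tr\psi(K)\gtrsim J$, which gives the second part of \eqref{eq:logdet}.

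\emph{The penalty.} Let $S$ be a positive trace class operator, and let $\phi$ be increasing and $1$-Lipschitz with $\phi(0)=0$. Since $\lambda_j(PSP)\le\lambda_j(S)$ for all $j$,
\begin{equation}\label{eq:lip}
\tr\phi(PSP)\le\tr\phi(S)\le\tr\phi(PSP)+\tr S(I-P).
\end{equation}
With $S=A$ and $\phi(z)=\log(1+z)$ this gives $\log\det(I+K)\le p$ and $p\asymp J+t$. With $\phi=\psi$ it gives $J\lesssim m+t$. Hence $p\lesssim(J\wedge m)+t$.

\emph{The spread.} By \eqref{eq:var},
\[
nV/\sigma^2=\tr T(I-P)+\tr PTP(I+PAP)^{-1}.
\]
By Lemma~\ref{lem:design}, the operators $I+PAP$ and $I+PTP$ are bounded by constant multiples of each other. So the last term is of the order $\tr\psi(PTP)$, and \eqref{eq:lip} with $S=T$ shows that $nV\asymp J+\tr T(I-P)$. As $P$ has rank at most $m$,
\[
\tr T(I-P)\ge\sum_{j>m}\lambda_j(T)\gtrsim J^am^{1-a}.
\]
For an upper bound we apply \eqref{eq:design} to $v_{\le N}$ and find
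\[
n\|v\|^2\le4|v|_n^2+4|v_{>N}|_n^2+n\|v_{>N}\|^2 .
\]
Summing over an orthonormal basis of $\ker P$ gives $\tr T(I-P)\lesssim t+J^aN^{1-a}\le t+J\lesssim p$.

\emph{The radius.} Markov's inequality gives $\rho^2\le V/\gamma$. Under $\Psi$, the variable $\|f-\hat f\|^2$ is a weighted sum of independent $\chi_1^2$ variables, with weights $\nu_j\ge0$ adding up to $V$. Hence
\[
1-\gamma\le e^{1/2}\int e^{-\|f-\hat f\|^2/(2\rho^2)}\,d\Psi(f)=e^{1/2}\prod_j(1+\nu_j/\rho^2)^{-1/2}\le e^{1/2}(1+V/\rho^2)^{-1/2},
\]
so that $\rho^2\gtrsim V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
We condition on a design satisfying \eqref{eq:design}. Let $f_\theta$ minimise $q_\theta$ over $\bbH_\theta$. The vector of values of $f_0-f_\theta$ on the design is $(I+K)^{-1}(f_0(x_i))_{i\le n}$. Fix $\delta>0$. For given $\theta$ and $z>0$, Lemma~1 of \citet{laurent} and the Gaussian tail bound show that, except with probability $3e^{-z}$,
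\begin{gather*}
\bs\varepsilon^T\psi(K)\bs\varepsilon\le\sigma_0^2\big(\tr\psi(K)+2\sqrt{z\tr\psi(K)}+2z\big)\le\sigma_0^2\big((1+\delta)\tr\psi(K)+(2+1/\delta)z\big),\\
|(\bs\varepsilon,f_\theta-f_0)_n|\le\sigma_0\sqrt{2z}\,|f_\theta-f_0|_n .
\end{gather*}
We have $\Theta_n\subset[0,n^{a_+}]\times E$. By Assumption~\ref{ass}(c), the map $\theta\mapsto(I+K)^{-1}=I-\psi(K)$ is Lipschitz on this set, with a constant polynomial in $n$. Also $|\bs\varepsilon|_n+|f_0|_n\le n$ with high probability. A union bound over a net of polynomial cardinality, with $z$ a large multiple of $\log n$, therefore shows that both bounds hold for all $\theta\in\Theta_n$ with high probability, once $1$ is added to their right-hand sides.

For $v\in\bbH_\theta$ the Cauchy--Schwarz inequality gives $(\bs\varepsilon,v)_n^2\le\bs\varepsilon^T\psi(K)\bs\varepsilon\,(|v|_n^2+\|v\|_\theta^2)$. For $v=h-f_\theta$ the last factor equals $q_\theta(h)-q_\theta(f_\theta)$. Hence
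\begin{align*}
|(\bs\varepsilon,h-f_0)_n|&\le\sqrt{\bs\varepsilon^T\psi(K)\bs\varepsilon}\,\sqrt{q_\theta(h)-q_\theta(f_\theta)}+\sigma_0\sqrt{2z\,q_\theta(f_\theta)}+1\\
&\le\sqrt{\big(\bs\varepsilon^T\psi(K)\bs\varepsilon+2\sigma_0^2z\big)\,q_\theta(h)}+1 .
\end{align*}
Finally we use \eqref{eq:logdet}, with $\delta$ and $c_0$ so small that $(1+\delta)(1-c)\le(1-c_0)^3$.
\end{proof}

\section{Approximation with Mat\'ern kernels}\label{app:B}

We write $r_\pm=\alpha_\pm+d/2$, so that $a_\pm=2r_\pm/d$. Fix a smooth even function $b\ge0$ on $\bbR^d$ with integral $1$, support in the ball of radius $1/8$, and Fourier transform $\hat b(\xi)=\int b(x)\cos(\xi\cdot x)\,dx\ge0$. The convolution of a small even bump with itself has these properties.

\begin{proof}[Proof of Lemma~\ref{lem:matern}]
\emph{Assumption~\ref{ass}.} The RKHS norm of $k_\eta$ on $\bbR^d$ is equivalent to the norm of $H^r(\bbR^d)$, uniformly in $\eta$. The norm $\|v\|_\eta$ is the least such norm of an extension of $v$.

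Fix an integer $l\ge r_+$, and let $(\varphi_j)$ be the singular basis of the embedding $H^l(\calX)\subset L^2(\calX,G)$. Its singular values are of the order $j^{-l/d}$ \citep{edmunds}, so $\|v\|_{H^l(\calX)}^2\asymp\sum_jj^{2l/d}v_j^2$. There is an extension operator $\mathcal E$ from $\calX$ to $\bbR^d$ that is bounded in both $L^2$ and $H^l$ \citep[Chapter~VI]{stein}. Complex interpolation of $\mathcal E$ and of the restriction operator gives (b) with $a=2r/d$, as well as $\|\mathcal Ev\|_{H^r(\bbR^d)}\lesssim\|v\|_\eta$. The constants do not depend on $r\in[r_-,r_+]$.

For $v$ in the span of $\varphi_1,\ldots,\varphi_M$, the Gagliardo--Nirenberg inequality gives
\[
\sup v^2\lesssim\|v\|^{2-d/l}\|v\|_{H^l(\calX)}^{d/l}\lesssim M\|v\|^2 .
\]
This is the upper bound in (a), which is all that \eqref{eq:sup} requires. For the lower bound, take $v=b(J^{1/d}(\cdot-x))$ with $J\ge1$. Then $\|v\|^2\lesssim1/J$ and $\|v\|_\eta^2\lesssim J^{a-1}$, so
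\[
b(0)^2\le2v_{\le M}(x)^2+2v_{>M}(x)^2\lesssim J^{-1}\sum_{j\le M}\varphi_j(x)^2+(J/M)^{a-1}.
\]
Now let $J$ be a small multiple of $M$. Part (c) follows by differentiating the spectral density with respect to $\eta$.

\emph{Jackson inequality.} The condition $Pv=0$ means that $v$ vanishes on $Z$. If every point of $\calX$ is within a sufficiently small distance $\delta$ of a zero of $v$, then $\|v\|\lesssim\delta^{r_-}\|v\|_{H^{r_-}(\calX)}$, because $r_->d/2$ \citep{narcowich,arcangeli}. With $\delta\asymp m^{-1/d}$ and H\"older's inequality,
\[
\|v\|^2\lesssim m^{-a_-}\sum_jj^{a_-}v_j^2\lesssim m^{-a_-}\|v\|^{2-2a_-/a}\|v\|_\eta^{2a_-/a},
\]
which implies \eqref{eq:jackson}.

\emph{Bernstein inequality.} Inequalities of this kind are known for a single kernel; see \citet{sun}. We give a short proof that is uniform in $\eta$. Let the points of $Z$ be $\delta$-separated, with $\delta\asymp m^{-1/d}$. A function $h\in\bbH_{\bs u}$ has the least norm among all functions with the same values on $Z$. Comparing it with $\sum_{z\in Z}h(z)b((\cdot-z)/\delta)/b(0)$, we get
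\[
\|h\|_\eta^2\lesssim\delta^{d-2r}\sum_{z\in Z}h(z)^2 .
\]
Here the Sobolev norm of the sum is computed for integer orders from the disjointness of the supports, and for other orders by interpolation.

Let $0<\epsilon\le1$. The space $H^r(\bbR^d)$ with Fourier weight $(1+\epsilon^2\delta^2|\xi|^2)^r$ has reproducing kernel $(\epsilon\delta)^{-d}\tilde k((x-x')/(\epsilon\delta))$, where $|\tilde k(x)|\lesssim(1+|x|)^{-d-1}$. By summing rows, its Gram matrix on $Z$ has norm $\lesssim(\epsilon\delta)^{-d}$. Applied to $\mathcal Eh$, this gives
\[
\sum_{z\in Z}h(z)^2\lesssim(\epsilon\delta)^{-d}\big(\|h\|^2+(\epsilon\delta)^{2r}\|h\|_\eta^2\big).
\]
Thus $\|h\|_\eta^2\lesssim\epsilon^{-d}\delta^{-2r}\|h\|^2+\epsilon^{2\alpha_-}\|h\|_\eta^2$. A small constant $\epsilon$ gives \eqref{eq:bernstein}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:W}]
We construct test functions that detect $W$ but annihilate the kernel translates. Let $\delta=2^{-l}$ for an integer $l\ge2$, let $\Gamma=\delta\mathbb Z^d\cap[1/4,3/4]^d$, and let $S\subset\Gamma$ contain at least half of the points of $\Gamma$. Then $|S|\delta^d\asymp1$. For $r\in[0,r_+]$ and an even integer $\nu\ge r_++3$ put
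\[
v(x)=\sum_{z\in S}b\big((x-z)/\delta\big),\qquad \lambda(\xi)=(\xi^{(1)})^\nu(1+\ell^2|\xi|^2)^r .
\]
Let $w$ be the Schwartz function obtained by applying the Fourier multiplier $\lambda$ to $v$. As in the previous proof, $\|v\|_{H^{r'}(\bbR^d)}\lesssim\delta^{-r'}$ for $0\le r'\le\nu+2r_+$. Hence
\begin{equation}\label{eq:w2}
\|w\|_{L^2(\bbR^d)}\lesssim\delta^{-\nu-2r}.
\end{equation}

With $e_1$ the first unit vector, $\int_{\bbR^d}Ww\,dx=\sum_{i\ge0}I_i$, where
\[
I_i=2^{-i\beta}\lambda(2\pi2^ie_1)\,\delta^d\,\hat b(2\pi2^i\delta e_1)\sum_{z\in S}\cos(2\pi2^iz^{(1)}).
\]
For $i\ge l$ the cosines equal $1$, so $I_i\ge0$. The support of $b$ ensures that $\hat b(2\pi e_1)\ge1/2$, while $\hat b\le1$. So $|I_i|\le2\cdot2^{-(l-i)(\nu-\beta)}I_l$ for $i<l$, and these terms add up to at most $2I_l/7$. Therefore
\begin{equation}\label{eq:Ww}
\int_{\bbR^d}Ww\,dx\ge\tfrac57I_l\gtrsim\delta^{\beta-\nu-2r}.
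\end{equation}

(a) Take $r=0$ and $\delta\asymp J^{-1/d}$. Then $w=\pm\partial_1^\nu v$ is supported in $\calX$, and $\|w\|_{H^{-r_+}(\bbR^d)}\lesssim\delta^{r_+-\nu}$. By \eqref{eq:w2} and \eqref{eq:Ww}, every $h\in H^{r_+}(\bbR^d)$ satisfies $\delta^\beta\lesssim\|W-h\|+\delta^{r_+}\|h\|_{H^{r_+}(\bbR^d)}$. This is the lower bound. For the upper bound, note that $f\mapsto\omega_f(J)^{1/2}$ is a norm. Treating the cosines separately and using $\beta<r_+$,
\[
\omega_W(J)^{1/2}\lesssim\sum_{i\ge0}2^{-i\beta}\min\{1,(2^iJ^{-1/d})^{r_+}\}\lesssim J^{-\beta/d}.
\]

(b) Take $r=\alpha+d/2$ and $\nu>\beta+dC_2$. Let $l$ be minimal with $|\Gamma|\ge2m$, so that $\delta\asymp m^{-1/d}$. Let $S$ consist of the points of $\Gamma$ at distance more than $\delta/8$ from every $z_j$. Each $z_j$ excludes at most one point, so $S$ contains at least half of $\Gamma$.

We regard $h$ as the same combination of kernel translates on all of $\bbR^d$. This preserves its RKHS norm, so $\|h\|_{L^2(\bbR^d)}\lesssim m^{C_2}$. The multiplier $\lambda$ cancels the spectral density of $k_\eta$. Thus $\int k_\eta(z_j,x)w(x)\,dx$ is a multiple of $\partial_1^\nu v(z_j)=0$, and $\int_{\bbR^d}hw\,dx=0$.

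For a large integer $k$, the function $\Delta^k\lambda$ is integrable, uniformly in $\eta$. So away from the origin the convolution kernel of the multiplier is a function bounded by a constant times $|x|^{-2k}$. Since $v$ is supported in $[1/8,7/8]^d$ and $\int|v|\lesssim1$, we get $|w(x)|\lesssim(1+|x|)^{-2k}$ for $x\notin\calX$. We split the integral into $\calX$ and its complement, and use \eqref{eq:w2} and \eqref{eq:Ww}:
\[
\delta^{\beta-\nu-2r}\lesssim\int_{\bbR^d}(W-h)w\,dx\lesssim\delta^{-\nu-2r}\|W-h\|+m^{C_2}.
\]
By the choice of $\nu$, the last term is negligible compared with the left side. Hence $\|W-h\|\gtrsim\delta^\beta$.
\end{proof}

\end{document}
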